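# Kelvin Modes of a Trapped Vortex Line Beyond Logarithmic Accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the Kelvin spectrum of a vortex on the axis of a harmonically trapped Bose-Einstein condensate in the Thomas–Fermi limit, with no adjustable parameter. The frequencies have the form $\omega_n=\Lambda a_n+b_n+O(1/\Lambda)$, where $\Lambda$ is the vortex logarithm and only $a_n$ was known. We obtain $b_n$ for every mode and aspect ratio. The flow around a stationary bent line is solved exactly, which locates the zero crossing of each mode to two orders beyond logarithmic accuracy. For elongated traps this solution also fixes the contribution of the condensate tips and yields an explicit dispersion relation.

---

A vortex line is flexible. Its helical vibrations, first analysed by Kelvin [1], control how it responds to a disturbance and how it sheds energy in a turbulent flow. In a dilute Bose-Einstein condensate (BEC) the circulation is quantized and the core is described by the Gross–Pitaevskii (GP) equation. The vibration spectrum can therefore be calculated from first principles, and it is accessible to experiment [2].

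For a uniform BEC, Pitaevskii [3] found the long-wavelength dispersion and Roberts [4] supplied its constant:

$$\omega=\frac{\hbar k^2}{2M}\left[\ln\frac1{k\xi}-0.003\right].\tag{1}$$

Here $M$ is the atomic mass, $\mu$ the chemical potential and $\xi=\hbar/\sqrt{2M\mu}$ the healing length. Recent work on core waves and filament motion [5] also assumes a uniform background.

Less is known for a trap of aspect ratio $\lambda=\omega_z/\omega_\perp$. Svidzinsky and Fetter [6] used matched expansions [7] to derive a local equation valid to logarithmic accuracy. In their theory the mode with $n$ nodes is anomalous, meaning that its frequency is negative, when $n(n+1)\lambda^2<2$. Fetter [8] analysed the high modes of that equation. Koens, Simula and Martin [9] obtained a closed formula by treating the density along the line as constant. It follows the numerical spectra [10] once a core parameter is fitted and the wavenumber is rescaled. The nonlogarithmic terms depend on the flow throughout the cloud, and to our knowledge they have not been derived for the Kelvin spectrum of a three-dimensional trap.

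Here we derive them. The main results are the general spectrum, Eq. (11), the zero crossings, Eqs. (19) and (20), and the dispersion relation of an elongated trap, Eqs. (22) and (23). The reduction of the GP equation is a matched asymptotic expansion, not a rigorous theorem. It applies as $\epsilon=\xi/R_\perp=\hbar\omega_\perp/2\mu\to0$ at fixed $n$ and $\lambda$, where $R_\perp$ is the Thomas–Fermi (TF) radius.

We measure lengths in $R_\perp$, frequencies in $\hbar/2MR_\perp^2$ and densities in the central TF density. In cylindrical coordinates $(r,\phi,z)$ define

$$s=\lambda z,\qquad \rho_0=1-s^2,\qquad \rho=\rho_0-r^2,$$

so that $\rho$ is the TF density. Primes on functions of $s$ denote $d/ds$, and $\langle u,v\rangle=\int_{-1}^1uv\,ds$. Rotating the trap at frequency $\Omega$ adds $\Omega$ to every frequency below.

Following Ref. [11], we write the wave function as $\sqrt w\,\Phi$, where $w$ is the exact vortex-free density at the same $\mu$. In the bulk $w=\rho+O(\epsilon^2)$. The GP equation becomes

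$$iw\,\partial_t\Phi=-\nabla\cdot(w\nabla\Phi)+\epsilon^{-2}w^2(|\Phi|^2-1)\Phi .\tag{2}$$

A Kelvin mode of the straight vortex $f(r,z)\exp(i\phi)$ has the form

$$\Phi=\exp(i\phi)\,[f+p\cos(\phi+\omega t)-iq\sin(\phi+\omega t)] .$$

Let $\mathcal D=-\nabla\cdot w\nabla+2w/r^2+\epsilon^{-2}w^2(f^2-1)$. Then $\mathcal Df=wf/r^2$, and linearization gives

$$\begin{aligned}\omega wq&=\mathcal Dp+2\epsilon^{-2}w^2f^2p-2wq/r^2,\\ \omega wp&=\mathcal Dq-2wp/r^2 .\end{aligned}\tag{3}$$

A rigid displacement corresponds to $(p_0,q_0)=(f_r,f/r)$. Using the equation for $f$ and its $r$ derivative, the right-hand sides of Eq. (3) for this pair are

$$S_1=w\,\nabla(w_r/w)\cdot\nabla f+\epsilon^{-2}ww_r(1-f^2)f,\qquad S_2=w_rf/r^2 .\tag{4}$$

Cross-multiplying the two systems gives the exact identity

$$-\nabla\cdot\left[w\,(p_0\nabla p-p\nabla p_0+q_0\nabla q-q\nabla q_0)\right]=\omega w\,(p_0q+q_0p)-pS_1-qS_2 .\tag{5}$$

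We integrate it with $r\,dr$ over a disk $r<r_1$, where $\epsilon\ll r_1\ll1$.

Inside the disk, to leading order, $(p,q)=u(s)(p_0,q_0)$, where $u$ is proportional to the displacement of the line. There $w_r=-2r$ and $f=f_0(r\sqrt{\rho_0}/\epsilon)$, with $f_0$ the vortex profile of a uniform BEC. This profile has the standard properties [3,4]

$$\int_0^\infty(1-f_0^2)^2X\,dX=1,\qquad \int_0^{Y}\left[\Big(\frac{df_0}{dX}\Big)^2+\frac{f_0^2}{X^2}+\frac{(1-f_0^2)^2}2\right]X\,dX\simeq\ln Y+L_0$$

for large $Y$, with $L_0=0.381$. It follows that $\int_0^{r_1}(p_0^2+q_0^2)\,r\,dr=\ln r_1+\ell$, where

$$\ell=\Lambda+\tfrac12+\tfrac12\ln\rho_0,\qquad \Lambda\equiv\ln(R_\perp/\xi)+L_0-1 .$$

An integration by parts also gives $\int_0^\infty X^2(1-f_0^2)f_0\,(df_0/dX)\,dX=\frac12$.

Outside the core, $\epsilon^{-2}w^2(f^2-1)\to-\rho/r^2$, and the first of Eqs. (3) gives $p=O(\epsilon^2)$. The second becomes

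$$\mathcal Hq\equiv-\nabla\cdot(\rho\nabla q)+\rho q/r^2=0,\tag{6}$$

with $q$ regular at $\rho=0$ and $q\simeq u/r$ near the axis. The solution is unique because $\mathcal H$ is positive. Balancing the terms of order $1/r$ gives

$$q=\frac ur+\frac{Ku}{2\rho_0}\,r\ln r+\beta r+\dots,\qquad Ku\equiv-\lambda^2(\rho_0u')'-2u .\tag{7}$$

The coefficient $\beta(s)$ is a nonlocal linear functional of $u$.

The integral of Eq. (5) now reads

$$-\lambda^2\left[\rho_0(\ln r_1+\ell)u'\right]'-(\ln r_1+\tfrac12)Ku-2\rho_0\beta=\omega\rho_0u+2(\ln r_1+\ell+\tfrac12)u .\tag{8}$$

The first term is the axial flux, the next two are the flux through the rim, and the last comes from $S_1$ and $S_2$. Up to logarithms, the neglected terms are $O(r_1^2)$ and $O(\epsilon^2/r_1^2)$, and both are small for $r_1=\sqrt\epsilon$. The terms in $\ln r_1$ cancel, leaving the governing equation

$$\omega\rho_0u=\Lambda Ku+Tu,\qquad Tu\equiv\tfrac12\ln\rho_0\,Ku+\lambda^2su'-u-2\rho_0\beta .\tag{9}$$

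At each tip the core meets the surface layer, of thickness $\delta\sim\epsilon^{2/3}$. There $w\sim\delta$, while $p,q,S_1,S_2\sim1/\delta$. Integrating Eq. (5) over this region of volume $\delta^3$ shows that the axial flux is $O(\delta)$, up to logarithms. This selects the solution that is bounded at $s=\pm1$. The errors in Eq. (9) are thus powers of $\epsilon$, so it determines every order of the expansion in $1/\Lambda$.

To make $T$ explicit, write $q=u/r+\tilde q$. Then $\mathcal H\tilde q=-F_u$, where

$$F_u=\mathcal H(u/r)=Ku/r+\lambda^2ru'' .$$

Let $(\cdot,\cdot)$ be the scalar product over the cloud with measure $r\,dr\,ds$. Green's identity for $\tilde q$ and $v/r$ on $r>r_1$, with $r_1\to0$, gives

$$-2\langle v,\rho_0\beta\rangle=\tfrac12\langle v,(1+\ln\rho_0)Ku+\lambda^2\rho_0u''\rangle-(F_v,\mathcal H^{-1}F_u).$$

Inserting this in Eq. (9) and integrating by parts, we find

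$$\langle v,Tu\rangle=\int_{-1}^1\left[\ln\rho_0\,(\lambda^2\rho_0u'v'-2uv)-2uv\right]ds-(F_v,\mathcal H^{-1}F_u).\tag{10}$$

Hence $T$ is symmetric.

The operator $\mathcal H$ describes sound in the vortex-free cloud with one unit of angular momentum [12,13]. Its orthonormal eigenfunctions $\psi_j$ are polynomials, and its eigenvalues are $2\varpi_j^2$, where $\varpi_j$ are the sound frequencies in units of $\omega_\perp$. Let $Ku_n=a_n\rho_0u_n$ with $\langle u_n,\rho_0u_n\rangle=1$. This is the Sturm–Liouville problem of Refs. [6,8], and its eigenvalues are simple. First-order perturbation theory gives

$$\boxed{\begin{aligned}\omega_n&=\Lambda a_n+b_n+O(1/\Lambda),\\ b_n&=\int_{-1}^1\left[\ln\rho_0\,(\lambda^2\rho_0u_n'^2-2u_n^2)-2u_n^2\right]ds-\sum_j\frac{(\psi_j,F_{u_n})^2}{2\varpi_j^2}.\end{aligned}}\tag{11}$$

This holds for every $n$ and $\lambda$. Each sound mode lowers the frequency, so any truncation of the sum gives an upper bound on $b_n$.

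*Cylindrical Limit –* Suppose that $\rho_0$ is constant and $u\propto\exp(ikz/\sqrt{\rho_0})$, so that $k$ is the wavenumber in units of the inverse local radius. With $\chi=rq$ and $\tau=r^2/\rho_0$, Eq. (6) becomes

$$4\tau(1-\tau)\chi_{\tau\tau}-4\tau\chi_\tau+[2-k^2(1-\tau)]\chi=0 .$$

The solution regular at the surface is $\chi=\sum_jc_j(1-\tau)^j$, where

$$4(j+1)^2c_{j+1}=(4j^2-2)c_j+k^2c_{j-1},\qquad c_0=1,\quad c_{-1}=0 .\tag{12}$$

Near the axis, $\chi\simeq S\,[1+\frac14(k^2-2)\tau\ln\tau+\beta_c\tau]$ with $S=\sum_jc_j$. Equation (9) then gives

$$\omega\rho_0=(\Lambda+\ln\rho_0)(k^2-2)-D(k),\qquad D=1+2\beta_c .\tag{13}$$

Summing Eq. (12) shows that $j^2c_j=\frac14(k^2-2)S+O(1/j)$. Subtracting the logarithm from $\chi_\tau$ and letting $\tau\to0$ therefore yields the convergent series

$$D(k)=2-\frac{k^2}2-\sum_{j\ge1}\left[\frac{2jc_j}S-\frac{k^2-2}{2j}\right].\tag{14}$$

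Three cases have closed forms. Below, $\gamma$ is Euler's constant and $\psi$ is the digamma function.

- For $k\gg1$, $\chi\propto\sqrt\tau K_1(k\sqrt\tau)$ and $D\simeq k^2[\ln(k/2)+\gamma-\frac12]$.
- For $k=0$, $\chi={}_2F_1(2^{-1/2},-2^{-1/2};1;1-\tau)$ and $D=2-2\gamma-\psi(1+2^{-1/2})-\psi(1-2^{-1/2})=4.223$.
- For $k^2=2$, $\chi=J_0(\sqrt{2-2\tau})$ and $D=1+\sqrt2J_1(\sqrt2)/J_0(\sqrt2)=2.377$.

*Zero Crossings –* At leading order, mode $n\ge1$ is stationary when $\lambda^2=2/\nu$, with $\nu=n(n+1)$. Its shape is then the Legendre polynomial $P_n(s)$ [6]. At these aspect ratios the full three-dimensional flow can be found exactly.

For $n=1$ the trap is spherical and $q=s/r$, so $Ks=Ts=0$. The tilt mode has zero frequency at all orders, as rotational symmetry requires.

For $n\ge2$, let $e=\sqrt{1-\lambda^2}$. We use spheroidal coordinates, as is done for the sound modes [13], with $e\le x\le1$ and $|y|\le e$:

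$$s=\frac{xy}e,\qquad r^2=\frac{(x^2-e^2)(e^2-y^2)}{e^2\lambda^2},\qquad \rho=\frac{(1-x^2)(1-y^2)}{\lambda^2}.$$

In terms of $\chi=rq$, Eq. (6) is $r^2\nabla\cdot(\rho r^{-2}\nabla\chi)+2\chi=0$. In these coordinates it reads

$$(x^2-e^2)(1-y^2)\,\partial_x[(1-x^2)\chi_x]+(e^2-y^2)(1-x^2)\,\partial_y[(1-y^2)\chi_y]+2(x^2-y^2)\chi=0 .\tag{15}$$

The two prefactors add up to $\lambda^2(x^2-y^2)$. By Legendre's equation and $\nu\lambda^2=2$, a solution is therefore

$$\chi=\frac{P_n(x)P_n(y)}{P_n(e)}.\tag{16}$$

The denominator does not vanish. Since $P_n'\le\nu/2$, on $[e,1]$ we have $P_n\ge1-\nu(1-e)/2=e/(1+e)>0$.

The function (16) is a polynomial in $xy$ and $x^2+y^2$, and hence in $s$ and $r^2$, so it is regular at the surface. On the axis, where $x=e$ or $y=\pm e$, it equals $P_n(s)$. It is thus the required solution.

Near the part of the axis with $s>e$,

$$e-y\simeq\frac{e\lambda^2r^2}{2(s^2-e^2)},\qquad x\simeq s+\frac{s(e-y)}e .$$

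The coefficient of $r^2$ in $\chi$ follows, and as a polynomial identity it holds for all $s$:

$$\beta=\frac{\lambda^2}2\,\frac{sP_n'-\sigma_nP_n}{s^2-e^2},\qquad \sigma_n=\frac{eP_n'(e)}{P_n(e)}.\tag{17}$$

Because $KP_n=0$, $TP_n$ is a polynomial of degree $n$:

$$TP_n=\lambda^2sP_n'-P_n-2\rho_0\beta\equiv-C_nP_n+\sum_{m<n}t_{nm}P_m .\tag{18}$$

Comparing the coefficients of $s^n$ gives

$$\boxed{C_n=\frac{n-3}{n+1}+\frac{2}{n(n+1)}\,\frac{eP_n'(e)}{P_n(e)},\qquad e^2=1-\frac2{n(n+1)}.}\tag{19}$$

For example, $C_2=1$, $C_3=19/14$ and $C_4=227/145$.

The same solution determines the next order. Mode $n$ is stationary when $K+T/\Lambda$ has a zero eigenvalue. The eigenvalues of $K$ are $m(m+1)\lambda^2-2$, so to second order this condition is

$$\Delta+\frac1\Lambda\left(-C_n+\frac{G_n}\nu\Delta\right)+\frac{B_n}{\Lambda^2}=0,\qquad \Delta=\nu\lambda^2-2 .$$

Here $B_n$ is the usual second-order sum, which terminates by Eq. (18):

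$$B_n=\frac{\nu(2n+1)}2\sum_{m<n}\frac{t_{nm}^2}{(2m+1)[\nu-m(m+1)]}.$$

The constant $G_n$ is the derivative of $\langle P_n,TP_n\rangle/\langle P_n,P_n\rangle$ with respect to $\lambda^2$. For $v=u$, the last term of Eq. (10), including its sign, is the minimum over $\tilde q$ of $(\tilde q,\mathcal H\tilde q)+2(\tilde q,F_u)$. We may therefore differentiate at fixed $\tilde q$, which gives

$$G_n=\frac{2n+1}2\left[\int_{-1}^1\rho_0\ln\rho_0\,P_n'^2\,ds+\iint\rho\,(\chi_s^2-P_n'^2)\,\frac{dr\,ds}r\right].$$

The double integral is over the cloud and has a polynomial integrand. Solving for $\Delta$, mode $n$ changes sign at $\lambda=\lambda_n$, where

$$\boxed{n(n+1)\lambda_n^2=2+\frac{C_n}{\Lambda+d_n}+O(\Lambda^{-3}),\qquad d_n=\frac{G_n}\nu+\frac{B_n}{C_n}.}\tag{20}$$

The mode is anomalous for $\lambda<\lambda_n$. The first two cases are as follows.

| $n$ | $\chi$ | $TP_n$ | $G_n$ | $d_n$ |
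|---|---|---|---|---|
| 2 | $P_2-\frac12r^2$ | $P_0-P_2$ | $12\ln2-\frac{62}5$ | $2\ln2+\frac{13}{30}=1.820$ |
| 3 | $P_3-\frac{15}{14}sr^2$ | $\frac{19}{14}(P_1-P_3)$ | $24\ln2-\frac{6337}{245}$ | $2\ln2-\frac{751}{2940}=1.131$ |

All the shifts have the same sign. The zeros $s_j$ of $P_n$ lie in $(-e,e)$ and are symmetric about the origin, so $\sigma_n=\sum_je/(e-s_j)\ge n$. Hence $C_n\ge(n-1)/(n+1)>0$. Every mode with $n\ge2$ therefore becomes anomalous in a less elongated trap than the logarithmic theory predicts.

As a consequence, the number of anomalous modes need not be monotonic in the interaction strength. In the ideal gas the Kelvin frequencies are $j\omega_z-\omega_\perp$, with $j=0,1,\dots$. Take $n\ge2$ and $\lambda^2$ slightly above $2/\nu$, so that $n\lambda>1$. There are then at most $n$ anomalous modes at weak coupling. There are $n+1$ for large $\Lambda\lesssim C_n/\Delta$, and $n$ once $\Lambda$ is larger still.

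For large $n$ we use $P_n(e)={}_2F_1(-n,n+1;1;\frac{1-e}2)$. Term by term this gives $P_n(e)=J_0(\sqrt2)+O(\lambda^2)$ and $\lambda^2P_n'(e)=\sqrt2J_1(\sqrt2)+O(\lambda^2)$. Thus

$$C_n=D(\sqrt2)-2\sqrt2\,\lambda+O(\lambda^2).\tag{21}$$

The leading term agrees with the independent cylindrical calculation.

*Prolate Limit –* We now evaluate Eq. (11) as $\lambda\to0$ at fixed $a_n>-2$. These are the modes that extend along the whole cloud, and they include all the positive frequencies of order $\Lambda$. With $s=\sin\theta$, the leading-order equation is

$$\lambda^2(u_{\theta\theta}-\tan\theta\,u_\theta)+k^2u=0,\qquad k(\theta)=\sqrt{2+a_n\cos^2\theta}.$$

Its WKB solution is $u=(2/k\cos\theta)^{1/2}\cos(\lambda^{-1}\!\int k\,d\theta+\text{const})$, for which $u^2ds$ averages to $d\theta/k$. Near each tip it matches onto a multiple of $J_0[\sqrt2(\pi/2-|\theta|)/\lambda]$. This gives the quantization rule

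$$\boxed{\int_{-\pi/2}^{\pi/2}\sqrt{2+a_n\cos^2\theta}\;d\theta=\pi\lambda\,(n+\tfrac12)+O(\lambda^2).}\tag{22}$$

Away from the tips, Eq. (13) gives $Tu=[(k^2-2)\ln\cos^2\theta-D(k)]u$, with corrections in powers of $\lambda/\cos\theta$. The first-order correction is in quadrature with $u$, because an axial gradient carries a factor $i$, and it averages out of $\langle u,Tu\rangle$. The higher corrections contribute $O(\lambda)$, and this contribution comes from the tip zones $\cos\theta\sim\lambda$.

In those zones $k\simeq\sqrt2$, so neither the shape nor the magnitude of $u$ depends on $a_n$ at leading order. The tips therefore contribute $c\lambda$, with one constant $c$ for all modes:

$$\langle u,Tu\rangle=\int_{-\pi/2}^{\pi/2}\left[(k^2-2)\ln\cos^2\theta-D(k)\right]\frac{d\theta}k+c\lambda+o(\lambda).$$

The exact solution determines $c$. For $a_n=0$, Eq. (18) shows that the left-hand side is $-C_n\pi/\sqrt2+O(\lambda^2)$. Equation (21) then gives $c=2\pi$, and so

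$$\boxed{b_n=\frac{\displaystyle2\pi\lambda+\int_{-\pi/2}^{\pi/2}\left[(k^2-2)\ln\cos^2\theta-D(k)\right]\frac{d\theta}k}{\displaystyle\int_{-\pi/2}^{\pi/2}\cos^2\theta\,\frac{d\theta}k}+o(\lambda).}\tag{23}$$

Together with Eq. (14), Eqs. (22) and (23) give $\omega_n=\Lambda a_n+b_n+O(1/\Lambda)$ by quadratures.

For $a_n\gg1$, define $\kappa=\pi\lambda(n+\frac12)/2$. Expanding the elliptic integral in Eq. (22) gives $a_n\simeq\kappa^2-\ln(8\kappa^2)-1$. The large-$k$ form of $D$ gives $b_n\simeq\kappa^2[\ln(4/\kappa)-\gamma-\frac12]$. The terms in $\kappa^2$ combine, in physical units, to

$$\omega\simeq\frac{\hbar\kappa^2}{2M}\ln\frac1{\kappa r_c},\qquad \kappa=\frac{\pi(n+\frac12)}{2R_z},\qquad r_c=\frac\xi4\exp\left(\tfrac32+\gamma-L_0\right)=1.36\,\xi ,\tag{24}$$

where $R_z=R_\perp/\lambda$. In this limit the core parameter and the wavenumber scale, both adjusted in Ref. [9], are determined. The trap-induced offset, nearly constant in Ref. [9], grows as $-\Lambda[\ln(8\kappa^2R_\perp^2)+1]$ in our frequency unit.

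Besides the tilt mode, two known results test the constants in Eq. (9). For $\rho_0=1$ and $k\gg1$, Eq. (13) gives Eq. (1) with the constant $L_0+\ln2-\gamma-\frac12=-0.003$. For $k=0$ it gives the two-dimensional precession frequency $(\hbar\omega_\perp^2/2\mu)\ln(A\mu/\hbar\omega_\perp)$ with $A=8.89$. The value obtained numerically in Ref. [14] is $A\approx8.88$.

The expansion requires the surface layer to be thin compared with both the length of the cloud and the radius of curvature of its tips. This means $\epsilon\ll\min(\lambda^2,1/\lambda)$. The clouds of Refs. [9,10], with $\lambda=0.12$ and $\epsilon\gtrsim0.03$, do not meet this condition, and we do not claim to reproduce those data. The condition also fails for the cloud of Ref. [15], with $\lambda\approx0.069$ and $\epsilon\approx0.065$, where 11 even anomalous modes were found. The logarithmic theory gives 10 and our first correction gives 13, so it has the right sign there but overshoots. A numerical test inside the range of validity remains to be done.

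We have shown that the Kelvin spectrum of a harmonically trapped TF condensate follows from one nonlocal equation with no free parameter. The equation gives the nonlogarithmic term of every mode at every aspect ratio. Its exact stationary solutions sharpen the Svidzinsky–Fetter count of anomalous modes by two orders in $1/\Lambda$, and they complete an explicit dispersion relation for elongated traps. The two lowest nontrivial crossings, near $R_z/R_\perp=\sqrt3$ and $\sqrt6$, occur in only mildly elongated clouds and offer the most direct test.

---

[1] W. Thomson, Philos. Mag. **10**, 155 (1880).

[2] V. Bretin, P. Rosenbusch, F. Chevy, G. V. Shlyapnikov, and J. Dalibard, Phys. Rev. Lett. **90**, 100403 (2003).

[3] L. P. Pitaevskii, Sov. Phys. JETP **13**, 451 (1961).

[4] P. H. Roberts, Proc. R. Soc. A **459**, 597 (2003).

[5] E. Papoutsis, N. Apfel, and N. Navon, arXiv:2603.05505; M. del Pino, R. Juneman, M. Musso, and J. Wei, arXiv:2609.13078.

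[6] A. A. Svidzinsky and A. L. Fetter, Phys. Rev. A **62**, 063617 (2000).

[7] L. M. Pismen and J. Rubinstein, Physica D **47**, 353 (1991); B. Y. Rubinstein and L. M. Pismen, Physica D **78**, 1 (1994).

[8] A. L. Fetter, Phys. Rev. A **69**, 043617 (2004).

[9] L. Koens, T. P. Simula, and A. M. Martin, Phys. Rev. A **87**, 063614 (2013); arXiv:1208.1313.

[10] T. P. Simula, T. Mizushima, and K. Machida, Phys. Rev. A **78**, 053604 (2008).

[11] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999); A. Aftalion and T. Rivière, Phys. Rev. A **64**, 043611 (2001).

[12] S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996).

[13] M. Fliesser, A. Csordás, P. Szépfalusy, and R. Graham, Phys. Rev. A **56**, R2533 (1997); P. Öhberg *et al.*, Phys. Rev. A **56**, R3346 (1997).

[14] S. Middelkamp, P. G. Kevrekidis, D. J. Frantzeskakis, R. Carretero-González, and P. Schmelcher, Phys. Rev. A **82**, 013646 (2010).

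[15] D. L. Feder, A. A. Svidzinsky, A. L. Fetter, and C. W. Clark, Phys. Rev. Lett. **86**, 564 (2001).
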